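\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand\id{\operatorname{id}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\FP{\operatorname{FPdim}}
\newcommand\SL{\operatorname{SL}}
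\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}

\begin{document}
\title[Jordan's theorem for Hopf algebras]{Jordan's theorem for weakly
group-theoretical Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly group-theoretical Hopf algebras, a class containing every
known semisimple Hopf algebra in characteristic zero, which have a faithful
comodule of arbitrary dimension $n$. If this comodule is irreducible and
self-dual, the dimensions of all irreducible comodules admit a bound depending
only on $n$ exactly when $n$ is prime. The best bound for $n=3$ is $48$. A
bound exists for every $n$ if the character ring is commutative, and in general
no prime larger than $n^2+1$ divides these dimensions. We also extend the
theorems of Nichols--Richmond and Bichon--Natale to primitive comodules of any
dimension, and determine the primitive comodule algebras.
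\end{abstract}

\maketitle

\section{Introduction and main results}

The ground field $k$ is algebraically closed of characteristic zero. We are
concerned with what can be said about a semisimple Hopf algebra when only the
dimension of a faithful comodule is known.

For commutative Hopf algebras the answer is Jordan's theorem: a finite subgroup
of $\GL_n(k)$ has an abelian normal subgroup of index bounded in terms of $n$.
Equivalently, its irreducible representations have dimension bounded in terms
of $n$ \cite{IP}. The first formulation does not survive cocycle deformation,
since there are arbitrarily large simple Hopf algebras with a faithful comodule
of dimension $4$ \cite{GN}. We therefore use the second one. The dimensions of
the irreducible comodules of a semisimple Hopf algebra $H$ will be called its
\emph{degrees}, and $b(H)$ will denote the largest degree.

\medbreak Let $V$ be an irreducible $H$-comodule of dimension $n$ with
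coefficient coalgebra $C$. For $n=2$, Bichon and Natale \cite{BN}, refining a
theorem of Nichols and Richmond \cite{NR}, proved the following.
\begin{enumerate}
\item The Hopf subalgebra $k[C\mathcal S(C)]$ is the function algebra of a
finite subgroup of $\PGL_2(k)$.
\item If $V$ is self-dual and faithful, then $H$ is the function algebra of a
dihedral or binary polyhedral group, or a deformation of the latter. In
particular $b(H)\leq 6$.
\end{enumerate}
Their proof of (1) rests on a computation with quaternions and is special to
$n=2$. For $n=3$ there are divisibility results when $\dim H$ is odd
\cite{Bu, KSZ}.

\medbreak We obtain counterparts of (1) and (2) in every dimension, assuming
that $H$ is \emph{weakly group-theoretical} in the sense of Etingof, Nikshych
and Ostrik \cite{ENO2}. This class contains the abelian extensions and the
semisimple Hopf algebras of dimension $p^aq^b$, and it is stable under duality
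and cocycle deformation. No semisimple Hopf algebra outside it is known, and
conjecturally there is none; see \cite[Question 2]{ENO2} and \cite{Na}. We have
not been able to remove this assumption.

Call $V$ \emph{primitive} if $k$ and $\End V$ are the only semisimple comodule
subalgebras of $\End V$. An \emph{affine group of degree $q$} is a permutation
group $M\rtimes L$ on an abelian group $M$ of order $q$, with $L\leq\Aut M$.
The following theorem is proved in Section \ref{s-B}.

\begin{theorem}\label{main-B}
Let $H$ be a weakly group-theoretical Hopf algebra, let $V$ be an irreducible
comodule of dimension $n\geq 2$ with coefficient coalgebra $C$, and let
$B=k[C\mathcal S(C)]$.
\begin{enumerate}
\item[(i)] If $V$ is primitive, then $B$ is a cocycle deformation of
$k^\Gamma$, where $\Gamma$ is a finite primitive subgroup of $\PGL_n(k)$ or a
primitive affine group of degree $n^2$. In particular $\dim B$ is bounded in
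terms of $n$.
\item[(ii)] If $n=3$, then either $B$ is a cocycle deformation of $k^\Gamma$,
where $\Gamma$ is a finite irreducible subgroup of $\PGL_3(k)$ or an affine
group of degree $9$, or else $B$ is group-theoretical and its degrees divide
$384$.
\end{enumerate}
\end{theorem}

Our main result decides in which dimensions the bound in (2) has an analogue.
Let $\beta(n)$ be the supremum of $b(H)$ over all weakly group-theoretical Hopf
algebras $H$ with a self-dual faithful irreducible comodule of dimension $n$.
Thus $\beta(2)=6$.

\begin{theorem}\label{main-sd}
Let $n\geq 2$. Then $\beta(n)$ is finite if and only if $n$ is prime. Moreover
$\beta(3)=48$.
\end{theorem}

The proof, given in Section \ref{s-sd}, shows that the dihedral family in (2)
is the case of valency $2$ of a family attached to arc-transitive graphs. The
number $48$ is Tutte's bound for vertex stabilizers of cubic graphs, and for
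larger primes we use the work of Trofimov and Weiss. Results of this kind cannot
be avoided: by Proposition \ref{realize}, a bound for Hopf algebras implies a
bound for vertex stabilizers.

Without self-duality, $b(H)$ is unbounded for every $n\geq2$ (Remark
\ref{wreath}). The next theorem, proved in Section \ref{s-gen}, gives two
statements valid for arbitrary faithful comodules.

\begin{theorem}\label{main-gen}
Let $H$ be a weakly group-theoretical Hopf algebra with a faithful comodule $V$
of dimension $n\geq 2$, not necessarily irreducible.
\begin{enumerate}
\item[(i)] Every prime dividing a degree of $H$ is at most $n^2+1$.
\item[(ii)] If the character of $V$ is central in the character ring, then
$b(H)$ is bounded in terms of $n$.
\end{enumerate}
\end{theorem}

Part (ii) applies whenever the fusion rules are commutative, and for $H=k^G$ it
is Jordan's theorem. Part (i) allows the primes up to $5$ for $n=2$ and up to
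$7$ for $n=3$, and all of them occur for finite groups.

As an application we determine the primitive separable algebras in integral
weakly group-theoretical fusion categories (Theorem \ref{prim}). In particular,
there are finitely many primitive weakly group-theoretical quantum permutation
groups on a given number of points.

\medbreak The structural input for all this is Natale's theorem on the core of
a weakly group-theoretical braided category \cite{Na}. It is recalled in
Section \ref{s-pre}, with the facts on finite groups that we need. In Section
\ref{s-nf} we derive from it a normal form for the category of comodules and a
criterion for bounding degrees. Sections \ref{s-B}--\ref{s-gen} contain the
proofs of the three theorems, and Section \ref{s-app} the application.

\section{Preliminaries}\label{s-pre}

\subsection{Fusion categories and separable algebras}\label{ss-sep}
We refer to \cite{EGNO} for fusion categories. The fusion subcategory generated
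by an object $V$ is denoted $\langle V\rangle$; its simple objects are the
constituents of the powers $V^{\otimes r}$, $r\geq1$. A comodule is
\emph{faithful} if it generates the category of comodules. For $V$ and $C$ as
above, the comodules of $k[C\mathcal S(C)]$ form the category
$\langle V\otimes V^*\rangle$. Finite dimensional Hopf algebras with tensor
equivalent comodule categories are cocycle deformations of each other
\cite{Sch}.

A fusion category is \emph{group-theoretical}, respectively \emph{weakly
group-theoretical}, if it is Morita equivalent to a pointed, respectively
nilpotent, fusion category. Both properties pass to fusion subcategories and to
centers. We apply these terms to a semisimple Hopf algebra when they hold for
its category of comodules. That category is integral, with $\FP V=\dim V$.

An algebra $Q$ in a fusion category $\Cc$ is \emph{connected} if
$\Hom(\one,Q)=k$. It is separable if and only if its category of modules is
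semisimple. The connected separable algebras are the internal endomorphism
algebras of simple objects of semisimple module categories. Restricting the
module category, we see that the largest subobject of such an algebra lying in
a given fusion subcategory is a connected separable subalgebra. The bimodules
over a connected separable algebra $Q$ form a fusion category ${}_Q\Cc_Q$, in
which a bimodule $Y$ has dimension $\FP_{\Cc}Y/\FP_{\Cc}Q$.

\begin{theorem}[{\cite[Theorem 1.1]{Na}}]\label{core}
Let $\mathcal B$ be an integral weakly group-theoretical braided fusion
category and $\Rep G$ a maximal Tannakian subcategory. Then the core of
$\mathcal B$, that is, the de-equivariantization of the centralizer of
$\Rep G$, is pointed.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{ENO2}}]\label{eno}
A fusion category $\Cc$ is Morita equivalent to a $G$-extension of a fusion
category $\mathcal A$ if and only if $\mathcal Z(\Cc)$ contains a Tannakian
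subcategory $\Rep G$ such that the de-equivariantization of its centralizer is
braided equivalent to $\mathcal Z(\mathcal A)$.
\end{theorem}

\subsection{Finite groups and graphs}
Graphs are simple, and an \emph{arc} is an ordered pair of adjacent vertices.
Besides Jordan's theorem, and It\^o's theorem that the irreducible degrees of a
finite group divide the index of any abelian normal subgroup, we use the
following results.

\begin{enumerate}
\item[(G1)] (Frobenius; see \cite[\S 36]{CR}.) Two elements of a finite group
of unitary matrices commute if both are at Hilbert--Schmidt distance less than
$1/2$ from the identity.
\item[(G2)] (Feit and Thompson \cite{FT}.) If $\ell>2n+1$ is prime, a finite
subgroup of $\GL_n(k)$ has an abelian normal Sylow $\ell$-subgroup.
\item[(G3)] (Tutte, Trofimov, Weiss; see \cite[Section 2]{PSV} for the
statement and the original references.) For each prime $p$ there is a constant
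$c(p)$ such that, in an arc-transitive group of automorphisms of a finite
connected graph of valency $p$, a vertex stabilizer has order at most $c(p)$.
For $p=3$ this order divides $48$ \cite{Tu}.
\item[(G4)] (Goldschmidt \cite{Go}.) Let $T$ be a common subgroup of index $3$
of two finite groups. If no nontrivial subgroup of $T$ is normal in both, then
$|T|$ divides $2^7$.
\end{enumerate}

\section{A normal form}\label{s-nf}

\subsection{Bimodules over a group algebra}
Let $\D=\bigoplus_{g\in G}\D_g$ be a graded fusion category. The
\emph{support} of an object $Y=\bigoplus_g Y_g$ is the set of $g$ with
$Y_g\neq0$. The next two statements are a form of the Clifford theory for graded
fusion categories developed in \cite{Ga, MM}.

\begin{lemma}\label{graded}
Let $R$ be a separable algebra in $\D$ with $R_e=\one$. Then the support of $R$
is a subgroup $K$, each $R_s$ with $s\in K$ is invertible, and the
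multiplication maps $R_s\otimes R_t\to R_{st}$, $s,t\in K$, are isomorphisms.
\end{lemma}

\begin{proof}
Since $\End_R(R)=\Hom(\one,R)=k$, the right module $R$ is simple. So for $s$ in
the support, the nonzero module map $R_s\otimes R\to R$ is onto. Thus
$R_s\otimes R_{s^{-1}t}\to R_t$ is onto for all $t$, and the support is a
subgroup. Choose a section $\sigma:\one\to R_s\otimes R_{s^{-1}}$ of the
multiplication. By associativity and $R_e=\one$, the map
\[
R_{st}\xrightarrow{\sigma\otimes\id}R_s\otimes R_{s^{-1}}\otimes R_{st}
\longrightarrow R_s\otimes R_t
\]
is inverse to the multiplication. Taking $t=s^{-1}$ shows that $R_s$ is
invertible.
\end{proof}

\begin{proposition}\label{normal}
Let $\Cc$ be an integral weakly group-theoretical fusion category. Then
$\Cc\simeq{}_R\D_R$, where
\begin{enumerate}
\item[(a)] $\D$ is a fusion category graded by a finite group $G$, and $\D_e$
is pointed with abelian group $A$ of invertible objects;
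\item[(b)] $R=\bigoplus_{s\in K}u_s$ is an algebra in $\D$, where $K\leq G$,
the objects $u_s\in\D_s$ are invertible, and the multiplication maps
$u_s\otimes u_t\to u_{st}$ are isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{core}, the core of $\mathcal Z(\Cc)$ is pointed. It is Witt
equivalent to $\mathcal Z(\Cc)$, and so it is the center of a fusion category
$\mathcal A$ \cite[Section 5]{DMNO}. By Theorem \ref{eno} there are a
$G$-extension $\D'$ of $\mathcal A$ and a connected separable algebra $Q\in\D'$
with $\Cc\simeq{}_Q\D'_Q$.

The subalgebra $Q_e$ is connected and separable, and $\D={}_{Q_e}\D'_{Q_e}$ is
again $G$-graded. The category $\D_e$ is Morita equivalent to $\mathcal A$, so
its center is pointed. Since the forgetful functor from the center is dominant,
(a) holds. Finally, $Q$ defines a separable algebra $R\in\D$ with $R_e=\one$
and ${}_R\D_R\simeq\Cc$. Lemma \ref{graded} gives (b).
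\end{proof}

For the rest of this section let $\Cc={}_R\D_R$ be as in Proposition
\ref{normal}. The group $K$ acts on $\D_e$ by conjugation with the $u_s$. The
functor $Y\mapsto Y_e$ is a tensor equivalence from the bimodules supported in
$K$ to the equivariantization $(\D_e)^K$. So we have fusion subcategories
\begin{equation}\label{chain}
\Rep K\subseteq(\D_e)^K\subseteq\Cc .
\end{equation}
A representation $\rho$ of $K$ corresponds to the bimodule $\rho\otimes R$, with
the left action of $u_s$ twisted by $\rho(s)$. Up to isomorphism, one may
instead twist the right action of $u_s$ by $\rho(s)^{-1}$.

For simple $x\in\D$, the grading gives $\Hom_\D(x,x\otimes R)=k$. Hence the
simple right $R$-modules are the modules $x\otimes R$. Every $Y\in\Cc$
therefore has an isotypic decomposition as a right module,
\begin{equation}\label{decomp}
Y\simeq\bigoplus_{j=1}^m W_j\otimes x_j\otimes R,\qquad
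\FP_{\Cc}Y=\sum_{j=1}^m\dim W_j\,\FP x_j,
\end{equation}
where $W_j=\Hom_\D(x_j,Y)$. Let
\[
\E(Y)=\bigoplus_{j=1}^m\End W_j
\]
be the algebra of right module endomorphisms of $Y$. Its dimension is at most
$(\FP_\Cc Y)^2$. The left action consists of isomorphisms
$\lambda_s:u_s\otimes Y\to Y$, and $K$ acts on the algebra $\E(Y)$ by
$s\cdot\varphi=\lambda_s(\id\otimes\varphi)\lambda_s^{-1}$. We have
$\E(Y)^K=\End_\Cc Y$.

\subsection{Restriction to a normal subgroup}
Let $N$ be a normal subgroup of $K$. Put $R_N=\bigoplus_{t\in N}u_t$ and
$\D[N]={}_{R_N}\D_{R_N}$. Tensor products in $\D[N]$ will be written by
juxtaposition. In $\D[N]$ the algebra $R$ is a sum of invertible objects indexed
by $K/N$, and $\Cc={}_R\D[N]_R$. By the \emph{$N$-constituents} of $Y\in\Cc$ we
mean its simple constituents in $\D[N]$.

All our bounds come from the following criterion.

\begin{proposition}\label{reduce}
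Let $V\in\Cc$ be nonzero and let $F$ be a group of invertible objects of
$\D[N]$. Suppose that, for each $N$-constituent $X$ of $V$, the object $XX^*$
is a sum of elements of $F$ and $XF\subseteq FX$. Then
\[
(\FP_\Cc Y)^2\ \text{ divides }\ [K:N]^2\,|F|
\]
for every simple $Y\in\langle V\rangle$.

In particular, if all $N$-constituents of $V$ are invertible, then $\FP_\Cc Y$
divides $[K:N]$. In this case $\langle V\rangle$ is group-theoretical.
\end{proposition}

\begin{proof}
A tensor product over $R$ is a quotient of the tensor product over $R_N$. So an
$N$-constituent $Z$ of $Y$ occurs in a product $X_1\cdots X_r$ of
$N$-constituents of $V$. For $\varepsilon\in F$ we have
$X_i\varepsilon X_i^*\simeq\varepsilon'X_iX_i^*$ with $\varepsilon'\in F$. By
induction $X_1\cdots X_rX_r^*\cdots X_1^*$ is a sum of elements of $F$, and
hence so is $ZZ^*$. Therefore $(\FP Z)^2$ is the order of the stabilizer of $Z$
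in $F$, and it divides $|F|$.

Let $\overline K=K/N$. The $R$-bimodules in $\D[N]$ are the objects equivariant
under left and right multiplication by $\overline K\times\overline K$. By
Clifford theory (see \cite[Section 2]{BuN}),
\[
|\overline K|\,\FP_\Cc Y=[\overline K\times\overline K:T]\,\dim\pi\,\FP Z,
\]
where $T$ is the inertia group of $Z$ and $\pi$ is an irreducible projective
representation of $T$. As $\dim\pi$ divides $|T|$, the number
$|\overline K|\FP Z/\FP_\Cc Y$ is an integer. This proves the first claim.

For the second, take $F=1$. Then $\langle V\rangle$ lies in the category of
$R$-bimodules in the pointed part of $\D[N]$, which is group-theoretical.
\end{proof}

Let $\G_N$ be the group of invertible objects of $\D[N]$ supported in $N$, that
is, of invertible objects of $(\D_e)^N$. The kernel of the forgetful map
$\G_N\to A$ is the central subgroup $\Hom(N,k^\times)$. So $\G_N$ is
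\emph{nilpotent of class at most $2$}.

We call $X\in\D[N]$ \emph{thin} if its support is a single coset $gN=Ng$ and
$X_g$ is simple in $\D$. Then $X\simeq X_g\otimes R_N$ as a right module and
$X\simeq R_N\otimes X_g$ as a left module. So $X$ is simple, of dimension
$\FP X_g$. If $X$ is thin, so are $X^*$ and $X\varepsilon$ for
$\varepsilon\in\G_N$.

\begin{lemma}\label{thin}
\begin{enumerate}
\item[(i)] Let $Y\in\Cc$, and suppose that $N$ fixes each member of a complete
system of primitive orthogonal idempotents of $\E(Y)$. Then
$g^{-1}Ng\subseteq K$ for all $g$ in the support of $Y$. If all these $g$
normalize $N$, then the $N$-constituents of $Y$ are thin, of dimension at most
$\FP_\Cc Y$.
\item[(ii)] Let $X,X'$ be thin with support $gN$. Then $X'_g\otimes(X_g)^*$ is
a sum of distinct elements of $A$, which are permuted by $N$. If $N$ fixes each
of them, then $X'X^*$ is a sum of elements $\delta\in\G_N$, and
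$\delta X\simeq X'$ for each such $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The idempotents split $Y$ into $R_N$-$R$-bimodules which are simple as
right modules. Such a summand $x\otimes R$, with $x\in\D_g$, has support $gK$.
So $Ng\subseteq gK$. If $g$ normalizes $N$, then for each $s\in K$ the part
supported in $gsN$ is a thin $R_N$-subbimodule, of dimension $\FP x$.

(ii) The object $X'X^*$ lies in $(\D_e)^N$ and has neutral component
$X'_g\otimes(X_g)^*$. An element $a\in A$ occurs there with multiplicity
$\dim\Hom(a\otimes X_g,X'_g)\leq1$. If $N$ fixes such an $a$, then $a$
underlies an invertible subobject $\delta$ of $X'X^*$, and
$\Hom(\delta X,X')\neq0$ by adjunction.
\end{proof}

\section{The Hopf subalgebra $k[C\mathcal S(C)]$}\label{s-B}

We keep the notation of Section \ref{s-nf}. Affine groups arise as follows.

\begin{lemma}\label{affine}
Let $Q$ be an algebra in $(\D_e)^K$ such that $Q_e$ is connected and separable
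in $\D_e$. Then there are an affine group $\Gamma$ on a set $\Omega$ and a
tensor equivalence $\langle Q\rangle\simeq\Rep\Gamma$ taking $Q$ to $k^\Omega$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{graded} to the grading of $\D_e$ by $A$. We get
$Q_e=\bigoplus_{a\in M}a$ for a $K$-stable subgroup $M\leq A$, and the
multiplication defines a tensor equivalence $\vect_M\to\langle Q_e\rangle$
taking $kM$ to $Q_e$. Let $K$ act on $\vect_M$ through $\Aut M$. The
equivariant structure of $Q$ is compatible with the multiplication, so it makes
this tensor equivalence $K$-equivariant. Hence
\[
\langle Q_e\rangle^K\simeq(\vect_M)^K\simeq\Rep(\widehat M\rtimes K),
\]
and $Q$ corresponds to $kM=k^{\widehat M}$ with the affine action. Let $\Gamma$
be the permutation group induced on $\Omega=\widehat M$.
\end{proof}

Let $V\in\Cc$ be simple of dimension $n$. Since $\E(V)^K=k$, the group $K$
permutes the $m$ summands in \eqref{decomp} transitively. So $w=\dim W_j$ and
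$f=\FP x_j$ do not depend on $j$, and
\begin{equation}\label{mwf}
n=mwf .
\end{equation}
The algebraic integer $f$ is thus an integer. We call $(m,w,f)$ the
\emph{type} of $V$.

As an algebra in $\D$, the object $Q=V\otimes_RV^*$ is the internal
endomorphism algebra of the right module $V$. In particular
$\Hom_\D(\one,Q)=\E(V)$. So the largest subobject of $Q$ lying in $\Rep K$ is
the subalgebra $\E(V)$, of dimension $mw^2$.

\begin{proposition}\label{types}
Let $V\in\Cc$ be simple of dimension $n\geq2$, and let $Q=V\otimes_RV^*$.
\begin{enumerate}
\item[(i)] If $V$ has type $(1,n,1)$, then $\langle Q\rangle\simeq\Rep\Gamma$
for a finite irreducible subgroup $\Gamma\leq\PGL_n(k)$, and $Q$ corresponds to
$M_n(k)$.
\item[(ii)] If $V$ has type $(1,1,n)$, then $\langle Q\rangle\simeq\Rep\Gamma$
for an affine group $\Gamma$ on a set $\Omega$ of $n^2$ points, and $Q$
corresponds to $k^\Omega$.
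\item[(iii)] If $V$ has type $(n,1,1)$, identify $K$ with the subgroup
$\{u_s\}$ of the group of invertible objects of $\D$. Then, as an object of
$\D$, $V$ is the sum of the elements of a double coset $KxK$ of that group,
each taken once, and $[K:K\cap xKx^{-1}]=n$.
\end{enumerate}
If $n$ is prime, one of these cases occurs.
\end{proposition}

\begin{proof}
In case (i), $Q=\E(V)=\End W_1$ by dimension. Let $\Gamma$ be the image of $K$
in $\Aut Q=\PGL(W_1)$. It is irreducible because $Q^K=k$.

In case (ii), $V\simeq x\otimes R$ as a right module, with $x\in\D_g$ simple.
The support $gK$ is stable under left multiplication by $K$, so $g$ normalizes
$K$. Hence $Q=x\otimes R\otimes x^*$ is supported in $K$, and
$Q_e=x\otimes x^*$ is connected and separable. Apply Lemma \ref{affine}.

Part (iii) follows from \eqref{decomp} and the transitivity of $K$ on the
summands. The last assertion follows from \eqref{mwf}.
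\end{proof}

\begin{proof}[Proof of Theorem \ref{main-B}]
Put the category $\Cc$ of $H$-comodules in the form of Proposition
\ref{normal}. The $B$-comodules form the category $\langle Q\rangle$.

(i) The subalgebra $\E(V)$ of $Q$ is separable. By primitivity its dimension
$mw^2$ equals $1$ or $n^2=m^2w^2f^2$. So $V$ has type $(1,1,n)$ or $(1,n,1)$,
and $B$ is a cocycle deformation of $k^\Gamma$ with $\Gamma$ as in Proposition
\ref{types}. In either case, a system of imprimitivity for $\Gamma$ would give
a separable subalgebra of $Q$ other than $\one$ and $Q$. So $\Gamma$ is
primitive. In the affine case $|\Gamma|\leq(n^2)!$. In the projective case, the
abelian normal subgroups of the preimage of $\Gamma$ in $\SL_n(k)$ are scalar,
and Jordan's theorem bounds $|\Gamma|$.

(ii) By Proposition \ref{types} we may assume that $V$ has type $(3,1,1)$, with
double coset $KxK$. Let $K'=xKx^{-1}$, and let $N$ be the largest subgroup of
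$K\cap K'$ normal in both $K$ and $K'$. By (G4), $[K:N]$ divides
$3\cdot2^7=384$.

Let $R'=x\otimes R\otimes x^{-1}$, and let $R'_N$ be its subalgebra formed by
the elements of $N$. Then $V'=V\otimes x^{-1}$ is an $R$-$R'$-bimodule. It is
the sum of the elements of $KK'$, each taken once, and all of them normalize
$N$. So $V'$ is a direct sum of $R_N$-$R'_N$-bimodules $P_i$, one for each coset
of $N$ in $KK'$. Each $P_i\otimes_{R'_N}P_j^*$ has dimension $|N|$ in $\D$, so
it is invertible in $\D[N]$. Now $Q\simeq V'\otimes_{R'}V'^*$ is a quotient of
$V'\otimes_{R'_N}V'^*$. Hence the $N$-constituents of $Q$ are invertible, and
Proposition \ref{reduce}, applied to $Q$, finishes the proof.
\end{proof}

\section{Self-dual faithful comodules}\label{s-sd}

\subsection{Prime dimension}
We first prove a more precise form of the positive half of Theorem
\ref{main-sd}.

\begin{theorem}\label{prime}
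Let $H$ be a weakly group-theoretical Hopf algebra with a self-dual faithful
irreducible comodule $V$ of prime dimension $p$, and let $C$ be the coefficient
coalgebra of $V$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The Hopf subalgebra $k[C\mathcal S(C)]$ is a cocycle deformation of
$k^\Gamma$, where $\Gamma$ is a finite irreducible subgroup of $\PGL_p(k)$ or
an affine group of degree $p^2$, and $b(H)\leq p\,b(k^\Gamma)$.
\item[(ii)] $H$ is group-theoretical, and there is an arc-transitive group of
automorphisms of a finite connected graph of valency $p$ such that every degree
of $H$ divides the order of a vertex stabilizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $V$ is self-dual and faithful, each irreducible comodule lies in
$\langle V\otimes V^*\rangle$ or occurs in $V\otimes U$ for a simple
$U\in\langle V\otimes V^*\rangle$. So the first two cases of Proposition
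\ref{types} give (i).

In the third case, let $\Lambda=\langle K,x\rangle$ and let $N$ be the largest
normal subgroup of $\Lambda$ contained in $K$. Self-duality gives
$KxK=Kx^{-1}K$. Join the cosets $yK,zK\in\Lambda/K$ when $y^{-1}z\in KxK$. This
defines a connected graph of valency $p$. The group $\Lambda/N$ acts on it
faithfully and arc-transitively, with vertex stabilizer $K/N$.

As $N$ is normal in $\Lambda$, each coset of $N$ in $KxK$ gives an
$R_N$-subbimodule of $V$, of dimension $1$ in $\D[N]$. So the $N$-constituents
of $V$ are invertible, and (ii) follows from Proposition \ref{reduce}.
\end{proof}

\subsection{Hopf algebras attached to graphs}
We now go in the opposite direction. Passing to finite quotients of an
amalgamated free product is a standard device for graphs (see \cite{PSV}), and
it is close to the construction of subfactors in \cite{BH}. Here the quotient
must be chosen so that a fiber functor exists.

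\begin{proposition}\label{realize}
Let $\Lambda_0$ be an arc-transitive group of automorphisms of a finite
connected graph of valency $n\geq2$, with vertex stabilizer $K$. Suppose that
some involution in $\Lambda_0$ reverses an edge. Then there is a
group-theoretical Hopf algebra with a self-dual faithful irreducible comodule of
dimension $n$ and an irreducible comodule of dimension $|K|$.
\end{proposition}

\begin{proof}
Let $K$ fix the vertex $v$, let the involution $\iota$ reverse the edge
$\{v,v'\}$, and let $T\leq K$ be the stabilizer of $v'$. The group
\[
\Pi=K*_T\bigl(T\rtimes\langle\iota\rangle\bigr)
\]
is virtually free, hence residually finite. It acts arc-transitively on an
$n$-regular tree with vertex set $\Pi/K$, and $K\cap\iota K\iota=T$ \cite{Se}.
This action is faithful. Indeed, $\Pi$ maps onto $\Lambda_0$ by connectedness,
and $K$ contains no nontrivial normal subgroup of $\Lambda_0$.

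We claim that $K\cap yKy^{-1}=1$ for some $y\in\Pi$. Since $K$ is finite, there
is an $r$ such that only the identity fixes a ball of radius $r$ pointwise.
Choose a path of positive length whose pointwise stabilizer $P$ has minimal
order. Then $P$ fixes all extensions of this path. So it fixes a half-tree,
which contains a ball of radius $r$, and $P=1$. As $P$ is the intersection of
the stabilizers of the two endpoints, the claim follows.

Next let $K$ act on the set $K$ by left translation. As a $T$-set this is a
union of $n$ copies of $T$. Letting $\iota$ act on each copy by conjugation, we
obtain an action of $\Pi$ in which $K$ acts regularly. Choose a finite quotient
$\Lambda$ of $\Pi$ through which this action factors, such that the quotient map
is injective on $K\cup\iota K\iota\cup yKy^{-1}$. Let $L\leq\Lambda$ be a point
stabilizer. In $\Lambda$ we have
\[
\Lambda=KL,\qquad K\cap L=1,\qquad K\cap\iota K\iota=T,\qquad
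K\cap yKy^{-1}=1.
\]

Let $\Cc={}_{kK}(\vect_\Lambda)_{kK}$. By the first two relations, the
$kK$-$kL$-bimodules form a $\Cc$-module category with one simple object. So
$\Cc$ has a fiber functor, and it is the category of comodules of a semisimple
Hopf algebra. The bimodule $V=k[K\iota K]$ is simple and self-dual, of dimension
$[K:T]=n$. Since $K$ and $\iota$ generate $\Lambda$, some power of $V$ has a
simple constituent supported on $KyK$. The group $K\times K$ acts freely on this
double coset, so that constituent has dimension $|K|$. The Hopf subalgebra
generated by the coefficients of $V$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sd}]
Let $p$ be prime. In case (i) of Theorem \ref{prime}, $\Gamma$ embeds in
$\GL_{p^2}(k)$, so $b(k^\Gamma)$ is bounded in terms of $p$ by the theorems of
Jordan and It\^o. In case (ii), $b(H)\leq c(p)$ by (G3). Thus $\beta(p)$ is
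finite.

Let $p=3$. In case (ii) we have $b(H)\leq48$. In case (i) it is enough to show
that $b(k^\Gamma)\leq16$. An affine group of degree $9$ has order at most $432$
and its degrees divide $48$, so they are at most $16$. An imprimitive
irreducible subgroup of $\PGL_3(k)$ has an abelian normal subgroup of index at
most $6$. A primitive one has order at most $216$ or is isomorphic to
$\mathbb A_6$ \cite{Bl}, whose largest degree is $10$. Hence $\beta(3)\leq48$.

For the reverse inequality take Tutte's $8$-cage, the incidence graph of the
generalized quadrangle of order $2$. It is cubic and arc-transitive, with vertex
stabilizers of order $48$. A polarity of the quadrangle is an involution
reversing the edge from an absolute point to its polar line. Proposition
\ref{realize} gives $\beta(3)\geq48$.

Finally let $n=ac$ with $a,c\geq2$. The group $\Z_a*\Z_2$ is residually finite.
The coset graphs of its finite quotients therefore give arbitrarily large
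connected graphs $\Y$ of valency $a$, with an arc-transitive group $\Lambda_1$
containing an involution that reverses an edge. Form the graph with vertex set
$\Y\times\{1,\dots,c\}$ in which $(v,i)$ and $(v',j)$ are adjacent when $v$ and
$v'$ are. It is connected of valency $n$. The wreath product
$\mathbb S_c\wr\Lambda_1$ acts faithfully and arc-transitively on it, and
contains an involution reversing an edge. Its vertex stabilizers have order at
least $2^{|\Y|-1}$. By Proposition \ref{realize}, $\beta(n)=\infty$.
\end{proof}

\begin{remark}
For a self-dual faithful comodule, $b(H)\leq n\,b(k[C\mathcal S(C)])$. So for
composite $n$ the degrees of $k[C\mathcal S(C)]$ are also unbounded, in contrast
with Theorem \ref{main-B} (ii).
\end{remark}

\begin{remark}\label{wreath}
Self-duality is needed in Theorem \ref{main-sd}. Let $W$ be an irreducible
representation of dimension $n\geq2$ of a finite group $\Gamma$, and let a
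generator $g$ of $\Z_r$ permute the factors of $\Gamma^r$ cyclically. Regard $W$
as a representation of the first factor. The comodule $V=W\otimes g$ of the
smash product $k^{\Gamma^r}\#k\Z_r$ is irreducible of dimension $n$, and
$V^{\otimes r}$ is irreducible of dimension $n^r$.
\end{remark}

\section{Arbitrary faithful comodules}\label{s-gen}

Let $H$ and $V$ be as in Theorem \ref{main-gen}, and write the category of
comodules as $\Cc=\langle V\rangle={}_R\D_R$. For each part of the theorem we
construct groups $N$ and $F$ to which Proposition \ref{reduce} applies.

\subsection{Prime divisors of the degrees}

\begin{proof}[Proof of Theorem \ref{main-gen} \textup{(i)}]
Let $\ell>n^2+1$ be prime, so that $\ell>2n+1$. Let $N$ be the subgroup
generated by the $\ell$-elements of $K$. It is normal of index prime to $\ell$,
and it acts trivially on any set with fewer than $\ell$ elements.

In particular $N$ preserves each factor $\End W_j$ of $\E(V)$. Apply (G2) to the
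preimage in $\SL(W_j)$ of the image of $N$ in $\PGL(W_j)$. Its Sylow
$\ell$-subgroup is abelian and normal, so it is diagonalizable and maps onto the
image of $N$. Hence $N$ fixes a complete system of primitive orthogonal
idempotents of $\E(V)$. For $g$ in the support of $V$, the subgroup $g^{-1}Ng$
lies in $K$ by Lemma \ref{thin} (i). It is generated by $\ell$-elements, so it
equals $N$. Therefore the $N$-constituents of $V$ are thin, of dimension at most
$n$.

Let $F$ be the set of elements of $\G_N$ of order prime to $\ell$. It is a
subgroup because $\G_N$ is nilpotent. Let $X$ be an $N$-constituent of $V$, let
$\varepsilon\in F$, and put $X'=X\varepsilon$. The set permuted by $N$ in Lemma
\ref{thin} (ii) has $(\FP X)^2\leq n^2<\ell$ elements, so it is fixed pointwise.

For $\varepsilon=\one$ we find that $XX^*$ is the sum of the elements of the
stabilizer of $X$ in $\G_N$. This group has order at most $n^2$, so it lies in
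$F$. For general $\varepsilon$ we find $\delta\in\G_N$ with
$\delta X\simeq X\varepsilon$. If $\varepsilon$ has order $r$, then $\delta^r$
stabilizes $X$. So $\delta\in F$, and $XF\subseteq FX$.

By Proposition \ref{reduce}, the square of each degree divides $[K:N]^2|F|$,
which is prime to $\ell$.
\end{proof}

\subsection{Central characters}
Assume now that $U\otimes V\simeq V\otimes U$ for all $U\in\Cc$. The same then
holds for $V^*$. We replace $V$ by $V\oplus V^*$, so that $V$ is self-dual of
dimension $d=2n$. In this subsection \emph{bounded} means bounded in terms of
$n$. The choice of $N$ below is the one in Frobenius' proof of Jordan's theorem.

\begin{lemma}\label{frob}
There is a normal subgroup $N$ of $K$, of bounded index, such that the
$N$-constituents of $V$ are thin of dimension at most $d$, and $N$ fixes every
element of $A$ occurring in $V\otimes_RV$.
\end{lemma}

\begin{proof}
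Let $\rho$ be the representation of $K$ on $\E(V)\oplus\E(V\otimes_RV)$. Its
dimension is at most $r=d^2+d^4$. Embed the subfield of $k$ generated by the
roots of unity in $\mathbb C$, and let $\rho_0$ be a unitary representation with
the same character $\chi$ as $\rho$. Using the Hilbert--Schmidt norm, put
\[
\Sigma=\{t\in K:\ \|\rho_0(t)-1\|<1/r\},\qquad N=\langle\Sigma\rangle .
\]
Whether $t$ lies in $\Sigma$ depends only on $\chi(t)$, so $N$ is normal.
Elements of distinct cosets of $N$ have images at distance at least $1/r$. By
compactness of the unitary group, $[K:N]$ is bounded. By (G1), $\rho(N)$ is
abelian.

Let $t\in\Sigma$. The eigenvalues of $\rho(t)$ are within $1/r$ of $1$, so none
of them is a nontrivial root of unity of order at most $r$. Hence $t$ fixes the
primitive central idempotents of $\E(V)$ and of $\E(V\otimes_RV)$. In
particular, if $a\in A$ occurs in $V\otimes_RV$, then
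$u_t\otimes a\otimes R\simeq a\otimes R$. Comparing neutral components, we see
that $t$ fixes $a$.

Let $x\in\D_g$ be a simple constituent of $V$ and $W=\Hom_\D(x,V)$. Each
$t\in\Sigma$ acts on the factor $\End W$ of $\E(V)$ as conjugation by a
diagonalizable operator $\pi(t)$. The ratios of the eigenvalues of $\pi(t)$ are
eigenvalues of $\rho(t)$, so they have positive real part. Thus
\begin{equation}\label{trace}
\Tr\pi(t)\neq0 .
\end{equation}
For $s,t\in\Sigma$ we have $\pi(t)\pi(s)\pi(t)^{-1}=c\,\pi(s)$ for a scalar $c$,
because $\rho(N)$ is abelian. Here $c$ is an eigenvalue of $\rho(t)$ and
$c^{\dim W}=1$, so $c=1$. The operators $\pi(t)$, $t\in\Sigma$, are therefore
simultaneously diagonalizable. So $N$ fixes a complete system of primitive
orthogonal idempotents of $\E(V)$.

By Lemma \ref{thin} (i), it remains to prove that $g$ normalizes $N$. Let
$t\in\Sigma$ and $t'=g^{-1}tg\in K$. Since
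$u_t\otimes x\otimes R\simeq x\otimes R$, we can fix an isomorphism
$\gamma:u_t\otimes x\to x\otimes u_{t'}$. For $Y\in\Cc$, with right action
$\mu_{t'}:Y\otimes u_{t'}\to Y$, define an operator $\pi_Y$ on $\Hom_\D(x,Y)$ by
\[
\mu_{t'}\circ(\pi_Y(h)\otimes\id)\circ\gamma=\lambda_t\circ(\id\otimes h).
\]
It is natural in $Y$. The operator $\pi_V$ implements the action of $t$ on
$\End W$, so we may take $\pi(t)=\pi_V$.

Now regard $\rho$ as an object of $\Cc$. By the description following
\eqref{chain}, $\rho\otimes_RV$ is $\rho\otimes V$ with the left action twisted
by $\rho$, and $V\otimes_R\rho$ is $V\otimes\rho$ with the right action twisted
by $\rho^{-1}$. Hence
\[
\pi_{\rho\otimes_RV}=\rho(t)\otimes\pi(t),\qquad
\pi_{V\otimes_R\rho}=\pi(t)\otimes\rho(t').
\]
The two bimodules are isomorphic by assumption, so these operators have the same
trace. By \eqref{trace}, $\chi(t')=\chi(t)$. Thus $g^{-1}\Sigma g=\Sigma$.
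\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gen} \textup{(ii)}]
Take $N$ as in Lemma \ref{frob}, and let $\Oo$ be the set of $N$-constituents of
$V$. It has at most $d\,[K:N]$ elements, and it is stable under left and right
multiplication by $K/N$.

Let $X,X'\in\Oo$ have the same support $gN$. Then $X'_g\otimes R$ is a summand
of the right module $V$, and $R\otimes(X_g)^*$ is a summand of the left module
$V^*\simeq V$. So $X'_g\otimes(X_g)^*$ occurs in $V\otimes_RV$. By Lemmas
\ref{frob} and \ref{thin} (ii), $X'X^*$ is a sum of elements of $\G_N$. Let
$\Delta\subseteq\G_N$ be the set of all elements obtained from such pairs. Its
size is at most $d^2|\Oo|^2$, which is bounded.

Since $\G_N$ has class at most $2$, a subgroup generated by a bounded number of
elements of bounded order has bounded order. For $X\in\Oo$, the constituents of
$XX^*$ form the stabilizer of $X$, a group of order at most $d^2$. So these
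stabilizers generate a subgroup $F_0\leq\G_N$ of bounded order. It is stable
under conjugation by $K/N$.

Let $F\leq\G_N$ be any $K/N$-stable subgroup containing $F_0$. The bimodule
$U=\bigoplus_{\varepsilon\in F}R\,\varepsilon\,R$ belongs to $\Cc$. The
$N$-constituents of $U\otimes_RV$ form the set $F\Oo$, and those of
$V\otimes_RU$ form the set $\Oo F$. By assumption, then,
\begin{equation}\label{FO}
F\Oo=\Oo F .
\end{equation}

Suppose that $X\varepsilon\notin FX$ for some $X\in\Oo$ and $\varepsilon\in F$.
By \eqref{FO}, $X\varepsilon\simeq\varepsilon'X'$ with $\varepsilon'\in F$ and
$X'\in\Oo$. The objects $X$ and $X'$ have the same support, so
$X'\simeq\delta X$ with $\delta\in\Delta$, and $\delta\notin F$. The element
$\eta=\varepsilon'\delta$ satisfies $\eta X\simeq X\varepsilon$. Hence
$\eta^{|F|}$ stabilizes $X$ and lies in $F$, so $\eta$ has order at most
$|F|^2$. Let $F^+$ be generated by $F$ and the $K/N$-conjugates of $\eta$. This
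group is $K/N$-stable, its order is bounded in terms of $n$ and $|F|$, and it
contains more elements of $\Delta$ than $F$ does.

Starting from $F_0$, this step can be made at most $|\Delta|$ times. We arrive
at a group $F\supseteq F_0$ of bounded order with $XF\subseteq FX$ for all
$X\in\Oo$. Proposition \ref{reduce} gives $b(H)\leq[K:N]\,|F|^{1/2}$.
\end{proof}

\section{Application to primitive algebras}\label{s-app}

A connected separable algebra $Q\neq\one$ in a fusion category is
\emph{primitive} if $\one$ and $Q$ are its only separable subalgebras. These
algebras are the algebraic counterparts of finite depth irreducible subfactors
without intermediate subfactors.

\begin{theorem}\label{prim}
Let $Q$ be a primitive algebra of dimension $q$ in an integral weakly
group-theoretical fusion category $\Cc$. Then $Q$ lies in a fusion subcategory
$\Cc'$ such that the pair $(\Cc',Q)$ is equivalent to one of the following:
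\begin{enumerate}
\item[(i)] $(\Rep\Gamma,\,k^\Omega)$, where $\Gamma$ is a primitive permutation
group on a set $\Omega$ of $q$ points;
\item[(ii)] $({}_{k\Gamma_1}(\vect_\Gamma)_{k\Gamma_1},\,k\Gamma)$, where
$\Gamma$ is a primitive permutation group of degree $q$ with point stabilizer
$\Gamma_1$;
\item[(iii)] $(\Rep\Gamma,\,M_n(k))$, where $q=n^2$ and $\Gamma$ is a finite
primitive subgroup of $\PGL_n(k)$.
\end{enumerate}
Every connected separable algebra of prime dimension in $\Cc$ is of type
\textup{(i)} or \textup{(ii)}.
\end{theorem}

\begin{proof}
Write $\Cc={}_R\D_R$. Let $Q'\subseteq Q''\subseteq Q$ be the largest subobjects
of $Q$ lying in the subcategories $\Rep K\subseteq(\D_e)^K$ of \eqref{chain}.
They are separable subalgebras, so each equals $\one$ or $Q$.

Suppose that $Q'=Q$. Then $Q$ is a semisimple algebra with an action of $K$, and
its center is $Q$ or $k$. Letting $\Gamma$ be the image of $K$ in $\Aut Q$, we
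obtain (i) or (iii).

Suppose that $Q'=\one$ and $Q''=Q$. Then $Q_e$ is connected and separable in
$\D_e$, and Lemma \ref{affine} gives (i). In the cases so far, $\Gamma$ is
primitive because $Q$ is.

Suppose that $Q''=\one$. Then $Q$ is a separable algebra in $\D$ with
$Q_e=R_e=\one$. By Lemma \ref{graded}, its support is a subgroup $L\supseteq K$,
and its components define a full tensor embedding $\vect_L\to\D$ taking
$kK\subseteq kL$ to $R\subseteq Q$. Primitivity implies that $K$ is maximal in
$L$. Let $N$ be the largest normal subgroup of $L$ contained in $K$. The cosets
of $N$ define a full tensor embedding $\vect_{L/N}\to\D[N]$. So (ii) holds with
$\Gamma=L/N$ and $\Gamma_1=K/N$.

Finally, if $P$ is a separable subalgebra of a connected algebra $Q$, then
$\FP Q/\FP P$ is the dimension of $Q$ in ${}_P\Cc_P$. It is a rational algebraic
integer, so $\FP P$ divides $\FP Q$. Hence a connected separable algebra of
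prime dimension is primitive, and it cannot be of type (iii).
\end{proof}

The last assertion parallels the fact that finite depth irreducible subfactors
of index $5$ are group-subgroup subfactors or their duals \cite{IMPPS}, which is
known without the weakly group-theoretical hypothesis.

\begin{corollary}
For each $q\geq2$ there are, up to isomorphism, finitely many weakly
group-theoretical Hopf algebras coacting faithfully on a primitive comodule
algebra of dimension $q$. In particular, there are finitely many primitive
weakly group-theoretical quantum permutation groups on $q$ points.
\end{corollary}

\begin{proof}
By Theorem \ref{prim}, such a Hopf algebra has dimension $|\Gamma|$. This is at
most $q!$ in cases (i) and (ii), and it is bounded in terms of $q$ by Jordan's
theorem in case (iii). There are finitely many semisimple Hopf algebras of each
dimension \cite{St}.
\end{proof}

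\end{document}
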